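\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hR}{\mathfrak{h}_{\mathbb R}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\HS}{\mathfrak{B}_2}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Falg}{\mathbb{F}_{\rm alg}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\dv}{{\rm d}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ric}{Ric}

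\title{Pair excitations in the Bose gas:\\ Necessary and sufficient conditions for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quadratic models of the Bose gas, the pair-excitation kernel $k$ obeys an operator Riccati equation. Grillakis, Margetis and Sorokanich solved this equation by minimizing an energy functional, assuming a trap, a spectral gap and a Hilbert--Schmidt pairing term. We remove these assumptions and determine exactly when the minimum exists. The functional is bounded below if and only if the classical energy is nonnegative and the energy of second-order perturbation theory is finite. Its infimum then lies between one and two times the latter energy, and both constants are optimal. In this case the infimum is attained if and only if the zero modes form a symplectic space and a \emph{linear} Sylvester equation has a Hilbert--Schmidt solution. The same conditions characterize the semibounded Bosonic quadratic Hamiltonians, and those with a ground state in Fock space. This goes beyond the sufficient conditions of Nam, Napi\'orkowski and Solovej. We also show that no norm condition on the pairing term can characterize existence.
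\end{abstract}

\section{Introduction}\label{sec:intro}

In a dilute Bose gas at zero temperature, most atoms occupy a single state, the condensate. The leading correction to this picture comes from atoms that leave the condensate in pairs. Wu~\cite{Wu} described this effect by a function $k(x,y)$, the pair-excitation kernel. On the space orthogonal to the condensate, $k$ satisfies the Riccati equation
\begin{equation}\label{eq:ric-formal}
h\circ k+k\circ h^T+f+k\circ\overline f\circ k=0~,
\end{equation}
where $h$ is a one-particle Hamiltonian and $f$ is the pairing term.

Grillakis, Margetis and Sorokanich~\cite{GMS} identified \eqref{eq:ric-formal} as the Euler--Lagrange equation of
\begin{equation}\label{eq:E-formal}
\Ecal[k]=\tr\Big\{(\delta-\overline k\circ k)^{-1}\circ\Big(\overline k\circ h\circ k+\tfrac12\overline k\circ f+\tfrac12\overline f\circ k\Big)\Big\}~,\qquad \|k\|_\op<1~.
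\end{equation}
Their main existence result \cite[Theorem~1]{GMS} is that $\Ecal$ attains its minimum, at a weak solution of \eqref{eq:ric-formal}, under three hypotheses. The gas is trapped, so that $h$ has discrete spectrum; $f$ is Hilbert--Schmidt; and $h(\overline e,e)-|f(\overline e,\overline e)|\ge c\|e\|^2$ for some $c>0$.

Our goal is to replace these hypotheses by conditions that are necessary as well as sufficient. We allow any nonnegative self-adjoint $h$, and any symmetric form $f$ on the form domain of $h$. Our results are the following (see also Sect.~\ref{sec:results}).

\begin{itemize}
\item We characterize the pairs $(h,f)$ for which $\Ecal$ is bounded below, and give optimal two-sided bounds for its infimum (Theorem~\ref{thm:stability}).

\item For arbitrary nonnegative self-adjoint operators $A$ and $B$, we determine when $XAX=B$ has a positive invertible solution with $X-1$ Hilbert--Schmidt (Theorem~\ref{thm:XAX}). This decides when a nonnegative quadratic Hamiltonian is diagonalized by an implementable Bogoliubov transformation.

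\item We characterize the pairs $(h,f)$ for which $\Ecal$ attains its minimum, and those for which the minimizer is unique. The minimum is attained exactly when the quadratic many-body Hamiltonian has a ground state. This is our main result (Theorem~\ref{thm:main}).

\item We exhibit a pair $(h,f)$ that has a minimizer while $(h,tf)$ has none for $0<t<1$ (Proposition~\ref{prop:example}).
\end{itemize}

We take the quadratic model as given. Its derivation from the interacting gas is not addressed.

\subsection{Motivation: Why a linear criterion?}

To first order in $f$, equation \eqref{eq:ric-formal} reads $h\circ k+k\circ h^T=-f$. One might guess that the minimizer exists when this linear equation has a square integrable solution. Without a gap, that guess fails in both directions (Sect.~\ref{sec:examples}). The reason is that modes of high frequency can induce a strong pairing among modes of much lower frequency. A linear criterion exists nevertheless, but its coefficients are the two Hessians $h+f$ and $h-f$ in place of $h$.

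\subsection{On related past works}

The variational method of~\cite{GMS} was extended to a coupled system for the condensate and $k$ by Sorokanich~\cite{Sor}. For Riccati equations under spectral separation hypotheses, see~\cite{AMS}.

The closest results concern the diagonalization of Bosonic quadratic Hamiltonians. Gapped problems are treated in~\cite{Berezin,GS,LNSS}, and gapless ones were taken up by Bach and Bru~\cite{BB}. The most general criteria known to us are due to Nam, Napi\'orkowski and Solovej~\cite{NNS} and Derezi\'nski~\cite{Der}. Put $G=h^{-1/2}f(h^T)^{-1/2}$, with $h$ injective. By~\cite{NNS}, an implementable diagonalization exists if $\|G\|_\op<1$ and $G$ is Hilbert--Schmidt. If $h^{-1/2}f$ is also Hilbert--Schmidt, there is a ground state, with energy at least $-\frac12\|h^{-1/2}f\|_{\rm HS}^2$; see also~\cite{BD}. These conditions are shown in~\cite{NNS} to be necessary when $h$ and $f$ commute. Other sufficient conditions for a finite ground state energy appear in~\cite{Der}. For later work on particular classes of models, see~\cite{MSU,Gamet,IIMS}. Zero modes are discussed in~\cite{KM} and, in finite dimensions, in~\cite{Hor}. We are not aware of an earlier necessary and sufficient condition, for semiboundedness or for a ground state, that covers noncommuting $h$ and $f$ in infinite dimensions.

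We borrow several tools. The reduction of $\Ecal$ to one-mode problems is from~\cite{GMS}. The solution of $XAX=B$ for bounded invertible data is the operator geometric mean~\cite{PW}, which underlies the diagonalizations in~\cite{GS,NNS,Der}. Lemma~\ref{lem:bessel} is a version of the variational formula for the quantum Fisher information~\cite{BC}. We also use double operator integrals and weak Sylvester equations~\cite{BS,GV}, the algebra of two projections~\cite{Kato}, and localization in the particle number as in~\cite{LNSS}. The main new ingredient is the a priori bound of Lemma~\ref{lem:apriori}.

\subsection{Notation and terminology}

\begin{itemize}
\item The one-particle space $\hh$ is a separable complex Hilbert space. Its inner product $\langle u,v\rangle$ is antilinear in $u$. The same space over the reals, with $(u,v)=\re\langle u,v\rangle$, is denoted $\hR$. Multiplication by $i$ is denoted $J$.

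\item From now on traces, and the Hilbert--Schmidt class $\HS$ with its norm $\|\cdot\|_2$, refer to real Hilbert spaces.

\item The form of a nonnegative self-adjoint operator $A$ is $A[u,v]$. We write $A[u]=A[u,u]$, with $A[u]=\infty$ off the form domain. Operator inequalities are meant in the sense of forms.

\item A symmetric kernel $k\in\hh\otimes\hh$ is identified with the antilinear operator given by $\langle v,ku\rangle=\langle v\otimes u,k\rangle$. These operators are exactly the self-adjoint elements of $\HS(\hR)$ that anticommute with $J$. By the spectral theorem,
\begin{equation}\label{eq:takagi}
k=\sum_j z_j\,e_j\otimes e_j~,\qquad ke_j=z_je_j~,\quad k(ie_j)=-z_j\,ie_j~,
\end{equation}
where $z_j>0$ and $\{e_j\}$ is orthonormal in $\hh$. The partial sums are the \emph{truncations} of $k$.

\item The Bosonic Fock space is $\FF=\FF(\hh)$, with vacuum $\Omega$, number operator $\Ncal$ and Weyl operators $W(u)$. If $\|k\|_\op<1$, the normalized \emph{squeezed state} with kernel $k$ is
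\[
\Phi_k=\prod_j(1-z_j^2)^{1/4}\,\exp\Big(\frac12\sum_jz_j\,a^*(e_j)^2\Big)\Omega~.
\]
\end{itemize}

\subsection{Paper organization}

Section~\ref{sec:results} sets up the model and summarizes the results. Section~\ref{sec:stability} concerns semiboundedness. In Sect.~\ref{sec:XAX} we solve the equation $XAX=B$, and in Sect.~\ref{sec:existence} we prove the main theorem. Section~\ref{sec:examples} contains examples, and Sect.~\ref{sec:conclusion} lists open problems.

\section{Model, main results, and methodology}\label{sec:results}

In this section, we define the objects of study and state the three conditions that govern them.

\subsection{Functional, Riccati equation and Hamiltonian}

Let $h\ge0$ be self-adjoint on $\hh$, with form domain $\qq$, and put $L=h\otimes1+1\otimes h$. Let $f$ be an antilinear functional on the algebraic tensor product $\qq\odot\qq$, invariant under the exchange of factors. We write $f[u,v]=f(u\otimes v)$ and $f[u]=f[u,u]$. For the Bose gas of~\cite{GMS}, $\hh$ is the orthogonal complement of the condensate in $L^2(\mathbb R^3)$, and $f[u,v]=\int\dv x\,\dv y\,\overline{u(x)}f_\phi(x,y)\overline{v(y)}$.

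As in~\cite{GMS}, the domain $\dom(\Ecal)$ consists of the symmetric kernels $k$ with $\|k\|_\op<1$ and $\|h^{1/2}k\|_2^2=2\sum_jz_j^2h[e_j]<\infty$. In terms of \eqref{eq:takagi}, functional \eqref{eq:E-formal} is
\begin{equation}\label{eq:E}
\Ecal[k]=\sum_j\frac{z_j^2\,h[e_j]+z_j\re f[e_j]}{1-z_j^2}~.
\end{equation}
The terms with a common value of $z_j$ add up to a trace over a real eigenspace, so the choice of the $e_j$ is immaterial. Let $E_0$ be the infimum of $\Ecal$ over the kernels of finite rank in $\dom(\Ecal)$. We will see that \eqref{eq:E} converges on all of $\dom(\Ecal)$ if $E_0>-\infty$.

Let $k$ be a bounded self-adjoint operator on $\hR$ that anticommutes with $J$ and maps $\qq$ into $\qq$. We call $k$ a \emph{weak solution} of the Riccati equation if
\begin{equation}\label{eq:ric}
\ric[u,v]:=h[u,kv]+h[v,ku]+f[u,v]+\overline{f[ku,kv]}=0\qquad\forall\,u,v\in\qq~.
\end{equation}
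The Lagrange multiplier of~\cite{GMS} is absent because $u$ and $v$ are orthogonal to the condensate.

For a finite-dimensional subspace $V\subset\qq$ with orthonormal basis $\{\chi_m\}$, set
\[
\Hcal_V=\sum_{m,n}\Big\{h[\chi_m,\chi_n]\,a_m^*a_n+\tfrac12f[\chi_m,\chi_n]\,a_m^*a_n^*+\tfrac12\overline{f[\chi_m,\chi_n]}\,a_ma_n\Big\}\quad\text{on }\FF(V)~.
\]
These operators define a single quadratic form $\Hcal$ on the space $\Falg$ of finite-particle vectors that lie in some $\FF(V)$. This is the Bogoliubov Hamiltonian.

\subsection{Stability}

Define two numbers in $[0,\infty]$, viz.,
\[
g=\sup\big\{|f[u]|:\ h[u]\le1\big\}~,\qquad
\Lambda=\sup\big\{|f(\ell)|^2:\ \ell\in\qq\odot\qq,\ L[\ell]\le1\big\}~.
\]
If $g<\infty$ and $h$ has an eigenbasis $\{\chi_m\}$ with eigenvalues $\lambda_m>0$, then
\begin{equation}\label{eq:Lambda-sum}
\Lambda=\sum_{m,n}\frac{|f[\chi_m,\chi_n]|^2}{\lambda_m+\lambda_n}~.
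\end{equation}
Thus, $-\Lambda/2$ is the energy of second-order perturbation theory. Our first condition is
\begin{itemize}
\item[(C1)] $g\le1$ and $\Lambda<\infty$.
\end{itemize}
By Theorem~\ref{thm:stability}, (C1) is equivalent to $E_0>-\infty$, and it implies $\Lambda/2\le-E_0\le\Lambda$.

\subsection{Existence theory for $k$}

Assume (C1). The choice $\ell=u\otimes u$ gives
\begin{equation}\label{eq:formbound}
|f[u]|\le(2\Lambda)^{1/2}\,\|u\|\,h[u]^{1/2}~.
\end{equation}
Hence, the forms
\[
A[u]=h[u]+\re f[u]~,\qquad B[u]=h[u]-\re f[u]=A[iu]
\]
are nonnegative and closed on $\qq$. They define self-adjoint operators $A$ and $B=JAJ^{-1}$ on $\hR$. The form $A$ is the classical energy. The other two conditions are
\begin{itemize}
\item[(C2)] the form $\im\langle u,v\rangle$ is nondegenerate on $\ker A$ (this holds if $\ker A=\{0\}$);
\item[(C3)] the Sylvester equation $AY+YB=A-B$ has a solution $Y\in\HS$.
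\end{itemize}
The equation in (C3) means that
\begin{equation}\label{eq:sylv}
(Au,Yv)+(u,YBv)=(Au,v)-(u,Bv)\qquad\forall\,u\in\dom A,\ v\in\dom B~.
\end{equation}
If $A$ has an orthonormal eigenbasis $\{w_m\}\subset\hR$ with eigenvalues $a_m$, then (C3) reads
\[
\sum_{a_m+a_n>0}\Big(\frac{a_m-a_n}{a_m+a_n}\Big)^2\big(\im\langle w_m,w_n\rangle\big)^2<\infty~.
\]

Theorems~\ref{thm:stability} and~\ref{thm:main} together give
\[
\Ecal\text{ has a minimizer}\iff\Hcal\text{ has a ground state}\iff\text{(C1), (C2) and (C3) hold}~.
\]
In a trap, (C3) follows from (C1).

Our method is as follows. The substitution $X=(1+k)(1-k)^{-1}$ turns the Riccati equation into $XAX=B$. We solve a regularized version of this equation, and use $Y$ to bound the number of excited particles uniformly in the regularization. Conversely, given a ground state, we produce a minimizing sequence of kernels with bounded particle number by evolving the vacuum in imaginary time.

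\section{Stability of the quadratic Hamiltonian}\label{sec:stability}

In this section, we decide when $\Ecal$ and $\Hcal$ are bounded below.

\subsection{Finite-dimensional facts and a useful lemma}\label{subsec:facts}

Let $V\subset\qq$ be finite-dimensional. We use the following standard facts; see \cite[Theorem~2]{NNS} for (F2), and~\cite{Berezin,Folland} for the others.
\begin{itemize}
\item[(F1)] We have $\pm\Hcal_V\le C_V(\Ncal+1)$. If $k\in V\otimes V$, then $\Phi_k\in\dom\Ncal$ and $\Hcal_V[\Phi_k]=\Ecal[k]$.
\item[(F2)] If $g\le1$ and $\epsilon>0$, then $\Hcal_V+\epsilon\Ncal=\mathcal U\,\dv\Gamma(\xi)\,\mathcal U^*+{\rm const}$. Here $\xi>0$, and $\mathcal U$ is a unitary with $\mathcal UW(v)\mathcal U^*=W(Sv)$ for a real-linear symplectic map $S$ of $V$.
\item[(F3)] Such unitaries $\mathcal U^{\pm1}$, and the operators $e^{-t\,\dv\Gamma(\xi)}$ with $t>0$, map squeezed states to multiples of squeezed states.
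\item[(F4)] (Mehler's formula.) For $t>0$, $e^{-t\,\dv\Gamma(\xi)}=\int_VW(v)\,\dv\nu(v)$ with a finite positive measure $\nu$.
\end{itemize}

\begin{lemma}\label{lem:bessel}
Let $g<\infty$. Then
\[
\Lambda=\sup\sum_j\frac{|f[e_j]|^2}{2h[e_j]}~,
\]
where the supremum is over finite orthonormal systems in $\qq$, and terms with $h[e_j]=0$ are omitted.
\end{lemma}

\begin{proof}
Symmetrization of $\ell$ preserves $f(\ell)$ and does not increase $L[\ell]$. A symmetric $\ell\in\qq\odot\qq$ is a finite sum $\sum_jc_j\,e_j\otimes e_j$ with orthonormal $e_j\in\qq$. For any such sum, $f(\ell)=\sum_j\overline{c_j}f[e_j]$ and $L[\ell]=2\sum_j|c_j|^2h[e_j]$. Now optimize over the $c_j$.
\end{proof}

\subsection{Stability theorem and proof}

\begin{theorem}\label{thm:stability}
The infimum of $\Hcal$ over unit vectors of $\Falg$ equals $E_0$. It is finite if and only if {\rm(C1)} holds. In that case,
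\begin{equation}\label{eq:two-sided}
\frac\Lambda2\ \le\ -E_0\ \le\ \frac{\Lambda}{1+\sqrt{1-g^2}}~,
\end{equation}
and both constants are optimal for every $g\in(0,1]$. Moreover, series \eqref{eq:E} then converges absolutely on $\dom(\Ecal)$, its infimum there is $E_0$, and the form $\Hcal$ is closable.
\end{theorem}

\begin{remark}
Since $4/(\lambda+\lambda')\le1/\lambda+1/\lambda'$, we have $\Lambda\le\frac12\|h^{-1/2}f\|_{\rm HS}^2$, where the norm is that of $\hh\otimes\hh$. Thus, \eqref{eq:two-sided} contains the energy bound of~\cite{NNS}.
\end{remark}

\begin{proof}
{\bf Step 1.} We first treat $\Ecal$. For a unit vector $e\in\qq$, a change of phase makes $f[e]=-|f[e]|$. If $|f[e]|>h[e]$, then $\Ecal[z\,e\otimes e]\to-\infty$ as $z\uparrow1$. Hence, $E_0=-\infty$ if $g>1$.

Let $g\le1$. For $0\le\beta\le\alpha$ with $\alpha>0$,
\[
\inf_{0\le z<1}\frac{\alpha z^2-\beta z}{1-z^2}=-\frac12\Big(\alpha-\sqrt{\alpha^2-\beta^2}\Big)=-\frac{\beta^2}{2\alpha}\cdot\frac1{1+\sqrt{1-\beta^2/\alpha^2}}~.
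\]
Apply this to each term of \eqref{eq:E}, with $\alpha=h[e_j]$ and $\beta=|f[e_j]|\le g\alpha$. Lemma~\ref{lem:bessel} then yields \eqref{eq:two-sided}, whether or not $\Lambda$ is finite.

A single mode gives equality in the upper bound. If we add an uncoupled mode with $h=M^4$ and $f=M^3$, then $g$ is unchanged for large $M$, while $-E_0/\Lambda\to1/2$ as $M\to\infty$.

Under (C1), Lemma~\ref{lem:bessel} gives $\sum_jz_j|f[e_j]|\le\Lambda^{1/2}\|h^{1/2}k\|_2$. So \eqref{eq:E} converges absolutely on $\dom(\Ecal)$, and $\Ecal\ge E_0$ there by truncation.

{\bf Step 2.} By (F1), we can cut off $\Phi_k$ at a large particle number to obtain $\inf\Hcal\le E_0$. Conversely, let $E_0>-\infty$, so that $g\le1$. By (F2) and (F3), the ground state of $\Hcal_V+\epsilon\Ncal$ is a squeezed state. Hence, $\Hcal_V+\epsilon\Ncal\ge E_0$. Letting $\epsilon\to0$ gives $\Hcal\ge E_0$.

{\bf Step 3.} We show closability under (C1). For $\Psi=\{\psi_n\}\in\Falg$, put $t_n^2=\dv\Gamma(h)[\psi_n]$ and $\sigma^2=\sum_nt_n^2/(n+1)$. Let $\chi\in\Falg$ be an $n$-particle vector, and let $\ell$ be the contraction of $\psi_{n+2}$ with $\chi$ in $n$ variables. Then $L[\ell]\le2t_{n+2}^2\|\chi\|^2/(n+2)$, and therefore
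\begin{equation}\label{eq:offdiag}
2\big|\Hcal[\psi_{n+2},\chi]\big|=\sqrt{(n+1)(n+2)}\,|f(\ell)|\le\sqrt{2\Lambda(n+1)}\;t_{n+2}\|\chi\|~.
\end{equation}
Let $\omega_n=\sqrt{n/(n+1)}$, so that $0\le1-\omega_n\omega_{n+2}\le1/(n+1)$. Since $E_0\le0$, estimate \eqref{eq:offdiag} gives
\[
\Hcal[\Psi]-E_0\|\Psi\|^2\ge\Hcal[\Psi]-\Hcal[\{\omega_n\psi_n\}]\ge\sigma^2-\sqrt{6\Lambda}\,\sigma\|\Psi\|~.
\]
Thus, the form norm of $\Hcal$ controls every $t_n$.

Now let $\Psi^{(m)}$ be Cauchy in the form norm and tend to zero in $\FF$. Since $\dv\Gamma(h)$ is closed, each $t_n^{(m)}$ tends to zero. By \eqref{eq:offdiag}, $\Hcal[\Phi,\Psi^{(m)}]\to0$ for every $\Phi\in\Falg$. A Cauchy sequence that tends weakly to zero tends to zero in norm, so $\Hcal$ is closable.
\end{proof}

Under (C1), we also write $\Hcal$ for the closed form and its self-adjoint operator. A \emph{ground state} is an eigenvector of this operator with eigenvalue $E_0$.

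\section{The equation $XAX=B$: A linear solvability criterion}\label{sec:XAX}

In this section, $A$ and $B$ are arbitrary nonnegative self-adjoint operators on a separable real Hilbert space. No relation between their domains is assumed. Let $\Pcal$ be the set of positive, boundedly invertible operators $X$ with $X-1\in\HS$, and put
\[
\tau(X)=\tfrac12\tr(X+X^{-1}-2)<\infty\qquad(X\in\Pcal)~.
\]
For bounded $S$ and $T$, the relation $AS=TB$ means $(Au,Sv)=(u,TBv)$ for all $u\in\dom A$ and $v\in\dom B$. Thus, \eqref{eq:sylv} says that $A(1-Y)=(1+Y)B$.

Choose spectral representations in which $A$ and $B$ are multiplications by functions $a(s)$ and $b(t)$, respectively. Then $Y\in\HS$ has a square integrable kernel $Y(s,t)$. For a bounded Borel function $m$, we let $m\cdot Y\in\HS$ be the operator with kernel $m(a(s),b(t))Y(s,t)$.

\subsection{Four lemmas}

\begin{lemma}\label{lem:sylv}
If $A(1+S)=(1+T)B$ with $S,T\in\HS$, then \eqref{eq:sylv} has a solution with $\|Y\|_2\le\|S\|_2+\|T\|_2$.
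\end{lemma}

\begin{proof}
Take $Y=-\frac a{a+b}\cdot S+\frac b{a+b}\cdot T$, with both fractions equal to zero at $a=b=0$. Then the left side of \eqref{eq:sylv} is $-(Au,Sv)+(u,TBv)$, which equals the right side by hypothesis.
\end{proof}

The next lemma is the key estimate. Its bound does not involve the norms of $A^{\pm1}$ or $B^{\pm1}$.

\begin{lemma}\label{lem:apriori}
Let $A$ and $B$ be bounded and boundedly invertible. Suppose that
\[
A-B=AY+YB+A^{1/2}ZB^{1/2}~,\qquad Y,Z\in\HS~,\quad\|Y\|_2\le\tfrac12~.
\]
Then there is an $X\in\Pcal$ with $XAX=B$ and $\tau(X)\le1+\frac14\|Z\|_2^2$.
\end{lemma}

\begin{proof}
Let $M=(A^{1/2}BA^{1/2})^{1/2}$ and $X=A^{-1/2}MA^{-1/2}$, so that $XAX=B$. We have $M^2-A^2=A^{1/2}(B-A)A^{1/2}\in\HS$. Hence,
\[
M-A=\int_0^\infty e^{-tM}(M^2-A^2)e^{-tA}\,\dv t\in\HS~,
\]
and $X\in\Pcal$. Put $C=\frac12(X+X^{-1})-1\ge0$ and $S=\frac12(X-X^{-1})$. Then $S^2=C^2+2C$ and $\tr C=\tau:=\tau(X)$. In particular, $\|S\|_2\le\tau+1$.

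Subtract $AX-X^{-1}B=0$ from $A(1-Y)-(1+Y)B=A^{1/2}ZB^{1/2}$. The result is $-Z=Z_1+Z_2$, where
\[
Z_1=A^{1/2}(Y+S+C)B^{-1/2}~,\qquad Z_2=A^{-1/2}(Y+S-C)B^{1/2}~.
\]
The factors of $A$ and $B$ cancel in $\tr(Z_1^*Z_2)$. Therefore,
\[
\tfrac14\|Z\|_2^2\ge\tr(Z_1^*Z_2)=\|Y+S\|_2^2-\|C\|_2^2\ge2\tau-2\|Y\|_2\|S\|_2\ge\tau-1~.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compact}
Let $X_n\in\Pcal$ with $\tau(X_n)$ bounded. Along a subsequence, $X_n\to X$ and $X_n^{-1}\to X'$ in the weak operator topology, where $X,X'\in\Pcal$ and $X'\ge X^{-1}$.
\end{lemma}

\begin{proof}
We have $X_n^{\pm1}\le2+2\tau(X_n)$. Since $(x-1)^2=x(x+x^{-1}-2)$, the operators $X_n^{\pm1}-1$ are bounded in $\HS$. This gives the limits $X,X'\in\Pcal$. The inequality $(u,X_nu)+(v,X_n^{-1}v)\ge2(u,v)$ passes to the limit. The choice $u=X^{-1}v$ then gives $X'\ge X^{-1}$.
\end{proof}

\begin{lemma}\label{lem:monotone}
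Let $A$ be injective and $X_1,X_2\in\Pcal$. If $X_1AX_1\le X_2AX_2$, then $X_1\le X_2$.
\end{lemma}

\begin{proof}
The operator $T=X_1X_2^{-1}$ satisfies $A[Tu]\le A[u]$. It is similar to $X_2^{-1/2}X_1X_2^{-1/2}\in\Pcal$. Suppose that the norm $\lambda$ of the latter operator exceeds $1$. Then $\lambda$ is an isolated eigenvalue, and $\lambda^{-n}T^n$ converges in norm to some $\Pi\ne0$. If $A[u]<\infty$, then $A[\lambda^{-n}T^nu]\to0$, so $\Pi u\in\ker A=\{0\}$. Such $u$ are dense, which is a contradiction.
\end{proof}

\subsection{Solvability theorem and proof}

\begin{theorem}\label{thm:XAX}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] There is an $X\in\Pcal$ with $XAX=B$.
\item[\rm(b)] There are $X,X'\in\Pcal$ with $AX=X'B$.
\item[\rm(c)] Equation \eqref{eq:sylv} has a solution $Y\in\HS$, and
\begin{equation}\label{eq:kernels}
\ker A\cap(\ker B)^\perp=\ker B\cap(\ker A)^\perp=\{0\}~.
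\end{equation}
\end{itemize}
If $A$ is injective, the solution in {\rm(a)} is unique. If $B=JAJ^{-1}$ for an orthogonal $J$ with $J^2=-1$, the solution can be chosen so that $JXJ^{-1}=X^{-1}$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:monotone}, and (a) gives (b) with $X'=X^{-1}$. The rest of the proof has four steps.

{\bf Step 1.} Assume (b). Lemma~\ref{lem:sylv} provides $Y$. If $v\in\ker B$, then $Xv\in\ker A$. If also $v\perp\ker A$, then $(v,Xv)=0$ and so $v=0$. In the same way $X'\ker A\subset\ker B$, which gives the other half of \eqref{eq:kernels}. Thus, (c) holds.

{\bf Step 2.} Assume (c), and suppose that $A$ and $B$ are injective. By dominated convergence, there is an $r\ge1$ such that the indicator function $\chi$ of $[1/r,r]^2$ satisfies $\|(1-\chi)\cdot Y\|_2\le\frac12$. For $0<\epsilon<1$, put
\[
\varphi(a)=\frac{a+\epsilon}{1+\epsilon a}\in[\epsilon,1/\epsilon]~,\qquad A_\epsilon=\varphi(A)~,\quad B_\epsilon=\varphi(B)~.
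\]
For $u=(1+\epsilon A)^{-1}u'$ and $v=(1+\epsilon B)^{-1}v'$, a direct computation gives
\[
(u',(A_\epsilon-B_\epsilon)v')=(1-\epsilon^2)\{(Au,v)-(u,Bv)\}~.
\]
Hence, by \eqref{eq:sylv},
\[
A_\epsilon-B_\epsilon=\frac{(1-\epsilon^2)(a+b)}{(1+\epsilon a)(1+\epsilon b)}\cdot Y~.
\]
This multiplier lies between $0$ and $\varphi(a)+\varphi(b)$. So $A_\epsilon-B_\epsilon=(\varphi(a)+\varphi(b))\cdot Y_\epsilon$, where $|Y_\epsilon(s,t)|\le|Y(s,t)|$. The pair $A_\epsilon,B_\epsilon$ therefore satisfies the hypothesis of Lemma~\ref{lem:apriori}, with
\[
(1-\chi)\cdot Y_\epsilon\qquad\text{and}\qquad\chi\,\frac{\varphi(a)+\varphi(b)}{\sqrt{\varphi(a)\varphi(b)}}\cdot Y_\epsilon
\]
in the roles of $Y$ and $Z$. Since $\varphi(a)$ lies between $a$ and $1$, the last multiplier is at most $2r$. We obtain $X_\epsilon\in\Pcal$ with
\[
X_\epsilon A_\epsilon X_\epsilon=B_\epsilon~,\qquad\tau(X_\epsilon)\le1+r^2\|Y\|_2^2~.
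\]

Let $X$ and $X'$ be the limits given by Lemma~\ref{lem:compact} along a sequence $\epsilon\to0$. For $\epsilon\le\eta$ we have $A(1+\eta A)^{-1}\le A_\epsilon$ and $B_\epsilon\le B+\epsilon$. Thus,
\[
\big(X_\epsilon v,A(1+\eta A)^{-1}X_\epsilon v\big)\le B[v]+\epsilon\|v\|^2~.
\]
Let $\epsilon\to0$, using weak lower semicontinuity, and then let $\eta\to0$. This yields $A[Xv]\le B[v]$. Exchanging the roles of $A$ and $B$ gives $B[X'u]\le A[u]$. In other words,
\[
XAX\le B\le X'^{-1}AX'^{-1}~.
\]
Lemma~\ref{lem:monotone} implies $X\le X'^{-1}$, while Lemma~\ref{lem:compact} implies $X'^{-1}\le X$. Hence, $X=X'^{-1}$ and $XAX=B$.

{\bf Step 3.} Assume (c) in general. Let $P$ and $Q$ be the orthogonal projections onto $\ker A$ and $\ker B$, and put $R=P-Q$. Taking $u\in\ker A$ or $v\in\ker B$ in \eqref{eq:sylv}, we find
\[
P(1+Y)(1-Q)=0~,\qquad(1-P)(1-Y)Q=0~.
\]
Hence, $R=P(1-Q)-(1-P)Q\in\HS$. By \eqref{eq:kernels}, neither $1$ nor $-1$ is an eigenvalue of $R$, so $\|R\|_\op<1$. Define
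\[
X_0=(1+R)(1-R^2)^{-1/2}\in\Pcal~,\qquad X_0^{-1}=(1-R)(1-R^2)^{-1/2}~.
\]
The operator $R^2$ commutes with $P$ and $Q$. Also, $(1+R)Q=PQ$ and $(1-R)P=QP$. It follows that $X_0\ker B=\ker A$. Therefore,
\[
\tilde A=X_0^{1/2}AX_0^{1/2}\qquad\text{and}\qquad\tilde B=X_0^{-1/2}BX_0^{-1/2}
\]
have the same kernel, $\mathfrak n$. They satisfy
\[
\tilde A\,\big\{X_0^{-1/2}(1-Y)X_0^{-1/2}\big\}=\big\{X_0^{1/2}(1+Y)X_0^{1/2}\big\}\,\tilde B~.
\]
By Lemma~\ref{lem:sylv}, the Sylvester equation for $\tilde A,\tilde B$ has a solution in $\HS$. Its compression to the reducing subspace $\mathfrak n^\perp$ solves the equation for the restricted operators, which are injective. Step~2 now gives $\tilde X$ on $\mathfrak n^\perp$ with $\tilde X\tilde A\tilde X=\tilde B$. Extend $\tilde X$ by the identity on $\mathfrak n$. Then $X=X_0^{1/2}\tilde XX_0^{1/2}$ satisfies (a).

{\bf Step 4.} Let $B=JAJ^{-1}$. Conjugation by $J$ exchanges $P$ and $Q$, hence inverts $X_0$ and exchanges $\tilde A$ and $\tilde B$. Thus, $J\mathfrak n=\mathfrak n$, and $J\tilde X^{-1}J^{-1}$ solves the same equation as $\tilde X$. By uniqueness on $\mathfrak n^\perp$, the two coincide. This gives $JXJ^{-1}=X^{-1}$.
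\end{proof}

On $\hR$, with $B=JAJ^{-1}$, we have $\ker B=J\ker A$, and \eqref{eq:kernels} is the same as (C2). A Bogoliubov transformation is a bounded invertible $S$ on $\hR$ with $S^*JS=J$. It is unitarily implementable on $\FF$ if and only if $SS^*-1\in\HS$~\cite{Shale}. It \emph{diagonalizes} $A$ if $S^*AS$ commutes with $J$, that is, if no pairing term remains. The next statement does not require a finite ground state energy.

\begin{corollary}\label{cor:diag}
Let $A$ be any nonnegative self-adjoint operator on $\hR$, and let $B=JAJ^{-1}$. Then $A$ is diagonalized by an implementable Bogoliubov transformation if and only if {\rm(C2)} and {\rm(C3)} hold.
\end{corollary}

\begin{proof}
Since $JSJ^{-1}=(S^*)^{-1}$, the map $S$ diagonalizes $A$ exactly when $X=SS^*$ solves $XAX=B$. Conversely, if $X\in\Pcal$ and $JXJ^{-1}=X^{-1}$, then $X^{1/2}$ is an implementable Bogoliubov transformation. Now apply Theorem~\ref{thm:XAX}.
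\end{proof}

\section{Existence theory for the pair-excitation kernel}\label{sec:existence}

In this section, we assume (C1) and return to the operators $A$ and $B$ of Sect.~\ref{sec:results}.

\subsection{Cayley transform and related lemmas}

The map $k\mapsto X=(1+k)(1-k)^{-1}$ is a bijection from $\dom(\Ecal)$ onto
\[
\Xcal=\big\{X\in\Pcal:\ JXJ^{-1}=X^{-1},\ h^{1/2}(X-1)\in\HS\big\}~.
\]
The real powers of $X$ and the operators $(1\pm k)^{\pm1}$ have the form $1+kC$ with $C$ bounded, so they preserve $\qq$. With $x_j=(1+z_j)/(1-z_j)$, we have $Xe_j=x_je_j$ and $X(ie_j)=x_j^{-1}ie_j$. Formula \eqref{eq:E} becomes
\begin{equation}\label{eq:EX}
4\Ecal[k]=\sum_j\big\{(x_j-1)A[e_j]+(x_j^{-1}-1)B[e_j]\big\}~.
\end{equation}

\begin{lemma}\label{lem:solution}
A kernel $k\in\dom(\Ecal)$ is a weak solution if and only if $XAX=B$. In that case, every $k'\in\dom(\Ecal)$, with Cayley transform $X'$, satisfies
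\begin{equation}\label{eq:square}
\Ecal[k']=\Ecal[k]+\tfrac18\big\|A^{1/2}(X'-X)X'^{-1/2}\big\|_2^2~.
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\qq$, expansion gives $A[(1+k)u]-B[(1-k)u]=2\re\ric[u,u]$. The form $\ric$ is symmetric and antilinear in each argument, so it vanishes exactly when $\re\ric[u,u]$ vanishes for all $u$. This proves the first claim.

Let $XAX=B$. If $w\in\qq$ and $X'w=xw$, then $A[Xw]=B[w]$ implies
\[
x^{-1}A[(X'-X)w]-A[(X-1)w]=(x-1)A[w]+(x^{-1}-1)B[w]~.
\]
If $X'w=w$, the left side is zero whether or not $w\in\qq$. Sum over the orthonormal basis of $\hR$ formed by the eigenvectors $e_j'$, $ie_j'$ of $k'$ and a basis of $\ker k'$. By \eqref{eq:EX},
\[
\big\|A^{1/2}(X'-X)X'^{-1/2}\big\|_2^2-\big\|A^{1/2}(X-1)\big\|_2^2=8\Ecal[k']~.
\]
Both norms are finite, since $A\le2h$. Subtracting the case $k'=k$ gives \eqref{eq:square}.
\end{proof}

\begin{lemma}\label{lem:regularity}
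If $X\in\Pcal$, $JXJ^{-1}=X^{-1}$ and $XAX=B$, then $X\in\Xcal$. The corresponding kernel satisfies $\|h^{1/2}k\|_2^2\le4\Lambda$.
\end{lemma}

\begin{proof}
The operator $k=(X-1)(X+1)^{-1}$ has the form \eqref{eq:takagi}, with $\|k\|_\op<1$. We first show that $e_j\in\qq$.

Let $\Pi_n$ be the spectral projection of $A$ for $[0,n]$. Then $X_n=1+\Pi_n(X-1)\Pi_n$ tends to $X$ in norm. Let $w$ be a unit eigenvector of $X_n$ with eigenvalue $x>1$. Then $w=\Pi_nw\in\qq$ and $\Pi_nXw=xw$. Hence,
\[
B[w]=A[Xw]\ge A[\Pi_nXw]=x^2A[w]~.
\]
This says that $(x^2-1)h[w]\le-(x^2+1)\re f[w]$. By \eqref{eq:formbound},
\[
h[w]\le2\Lambda\Big(\frac{x^2+1}{x^2-1}\Big)^2~.
\]
Fix $x_0\in(1,x_j)$ outside the spectrum of $X$. The spectral projections of $X_n$ for $(x_0,\infty)$ converge in norm to that of $X$, and so have bounded rank. Applied to $e_j$, they give vectors that converge to $e_j$ and have bounded $h$-energy. Thus, $e_j\in\qq$.

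Now $B[e_j]=x_j^2A[e_j]$ gives
\[
-\re f[e_j]=\frac{2z_j}{1+z_j^2}\,h[e_j]\ge z_j\,h[e_j]~.
\]
By Lemma~\ref{lem:bessel}, $2\sum_jz_j^2h[e_j]\le4\Lambda$.
\end{proof}

The next lemma is a quantitative form of the Euler--Lagrange equation.

\begin{lemma}\label{lem:EL}
For $k\in\dom(\Ecal)$ and $v\in\qq$,
\[
\big(A[Xv]^{1/2}-B[v]^{1/2}\big)^2\le4\,(\Ecal[k]-E_0)\,(v,Xv)~.
\]
\end{lemma}

\begin{proof}
For the truncations $k_n$ of $k$ we have $\Ecal[k_n]\to\Ecal[k]$, and $X_nv\to Xv$ in $\qq$. We may therefore assume that $k$ has finite rank. Normalize $v$ so that $u=X^{1/2}v$ is a unit vector, and put
\begin{equation}\label{eq:variation}
X_s=X^{1/2}\exp(s\,u\otimes u)\,X^{1/2}\in\Xcal~,\qquad s\in\mathbb R~.
\end{equation}
Since $X^{1/2}u=Xv$ and $X^{1/2}(iu)=iv$,
\begin{equation}\label{eq:variation2}
X_s-X=(e^s-1)\,(Xv,\cdot)\,Xv+(e^{-s}-1)\,(iv,\cdot)\,iv~.
\end{equation}
For kernels of finite rank, \eqref{eq:EX} reads $4\Ecal=\tr A(X-1)$, with $A$ restricted as a form to a large finite-dimensional subspace of $\qq$. Hence, the kernel $k_s$ of $X_s$ satisfies
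\[
4(E_0-\Ecal[k])\le4(\Ecal[k_s]-\Ecal[k])=(e^s-1)A[Xv]+(e^{-s}-1)B[v]~.
\]
Take the infimum over $s$.
\end{proof}

The last lemma shows that (C3) is a condition on low frequencies only.

\begin{lemma}\label{lem:gap}
If zero is not an accumulation point of the spectrum of $A$, then {\rm(C3)} holds. This is the case whenever zero is not in the essential spectrum of $h$.
\end{lemma}

\begin{proof}
Since $\Lambda<\infty$ and $L\le(1+h)\otimes(1+h)$, there is an $\hat f\in\hh\otimes\hh$ with
\begin{equation}\label{eq:fhat}
f[u,v]=\big\langle(1+h)^{1/2}u\otimes(1+h)^{1/2}v,\ \hat f\big\rangle~.
\end{equation}
The forms $A$, $B$ and $h$ have the same domain. Hence, $A[u,v]-B[u,v]=((1+A)^{1/2}u,Z(1+B)^{1/2}v)$ for some $Z\in\HS$. The kernel of $Z$ vanishes where $a=b=0$. Elsewhere $a+b$ is bounded away from zero, because $A$ and $B$ have the same spectrum. Thus, $Y=\frac{\sqrt{(1+a)(1+b)}}{a+b}\cdot Z$ belongs to $\HS$ and solves \eqref{eq:sylv}.

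By \eqref{eq:fhat}, $A$ is a form-compact perturbation of $h$. The last claim follows from Weyl's theorem.
\end{proof}

\subsection{Existence theorem and proof}

Recall that $\Ecal$ and $\Hcal$ are unbounded below if (C1) fails.

\begin{theorem}\label{thm:main}
Assume {\rm(C1)}. Then the Riccati equation has a weak solution with $\|k\|_\op\le1$ and $\|h^{1/2}k\|_2^2\le4\Lambda$. Moreover, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Conditions {\rm(C2)} and {\rm(C3)} hold.
\item[\rm(ii)] The Riccati equation has a weak solution in $\dom(\Ecal)$.
\item[\rm(iii)] The functional $\Ecal$ attains its minimum on $\dom(\Ecal)$.
\item[\rm(iv)] The Hamiltonian $\Hcal$ has a ground state in $\FF$.
\end{itemize}
When they hold, the minimizers are exactly the weak solutions in $\dom(\Ecal)$, and $\Phi_k$ is a ground state for every minimizer $k$. The minimizer is unique if and only if $\ker A=\{0\}$.
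\end{theorem}

\begin{proof}
{\bf Step 1.} Theorem~\ref{thm:XAX} and Lemmas~\ref{lem:solution} and~\ref{lem:regularity} show that (i) implies (ii). By \eqref{eq:square}, every weak solution in $\dom(\Ecal)$ is a minimizer. By Lemma~\ref{lem:EL}, every minimizer satisfies $XAX=B$ and so is a weak solution. Thus, (ii) and (iii) are equivalent.

Let $k$ be a minimizer. If $\ker A=\{0\}$, it is unique by \eqref{eq:square}. Otherwise, use \eqref{eq:variation} with a nonzero $v\in\ker B$. Both $Xv$ and $iv$ lie in $\ker A$. By \eqref{eq:variation2} and \eqref{eq:square}, the $X_s$ form a one-parameter family of distinct minimizers.

For the truncations $k_n$ of a minimizer $k$, we have $\Phi_{k_n}\to\Phi_k$ in $\FF$, and $\Hcal[\Phi_{k_n}]=\Ecal[k_n]\to E_0$ by (F1). A closed semibounded form is lower semicontinuous, so $\Phi_k$ is a ground state. Hence, (iii) implies (iv).

{\bf Step 2.} Assume (iv), and let $\Psi$ be a normalized ground state. We construct a minimizing sequence for $\Ecal$ along which $\tau$ is bounded.

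The coherent states $W(u_0)\Omega$ with $u_0\in\qq$ are total in $\FF$. Fix one with $2c:=|\langle W(u_0)\Omega,\Psi\rangle|>0$. Choose unit vectors $\Psi_n\in\Falg$ with $\Psi_n\to\Psi$ and $\Hcal[\Psi_n]\le E_0+n^{-2}$. Then choose finite-dimensional spaces $V_n\subset\qq$ and numbers $\epsilon_n>0$ such that
\[
u_0\in V_n~,\qquad\Psi_n\in\FF(V_n)~,\qquad\epsilon_n\Ncal[\Psi_n]\le n^{-2}~.
\]
Let $E_n$ be the lowest eigenvalue of $\Hcal_{V_n}+\epsilon_n\Ncal$, and put $\Kcal_n=\Hcal_{V_n}+\epsilon_n\Ncal-E_n\ge0$. Then $E_0\le E_n\le E_0+2n^{-2}$ and $\Kcal_n[\Psi_n]\le2n^{-2}$. Since $(1-e^{-x})^2\le x$, we get $\|e^{-n\Kcal_n}\Psi_n-\Psi_n\|^2\le2/n$. For large $n$, therefore,
\[
\|e^{-n\Kcal_n}W(u_0)\Omega\|\ge|\langle W(u_0)\Omega,e^{-n\Kcal_n}\Psi_n\rangle|\ge c~.
\]
By (F2) and (F4), $e^{-2n\Kcal_n}$ is an integral of Weyl operators against a positive measure. In addition, $|\langle W(u_0)\Omega,W(v)W(u_0)\Omega\rangle|=\langle\Omega,W(v)\Omega\rangle$ for all $v$. It follows that
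\[
\|e^{-n\Kcal_n}\Omega\|\ge\|e^{-n\Kcal_n}W(u_0)\Omega\|\ge c~.
\]

By (F3), the normalization of $e^{-n\Kcal_n}\Omega$ is a squeezed state $\Phi_{k_n}$ with $k_n\in V_n\otimes V_n$. Since $xe^{-2nx}\le1/n$,
\[
\Ecal[k_n]\le E_n+\Kcal_n[\Phi_{k_n}]\le E_n+\frac1{c^2n}\longrightarrow E_0~.
\]
The coefficients $z_j$ of $k_n$ satisfy
\[
\prod_j(1-z_j^2)^{1/4}=\langle\Omega,\Phi_{k_n}\rangle=\frac{\langle\Omega,e^{-n\Kcal_n}\Omega\rangle}{\|e^{-n\Kcal_n}\Omega\|}\ge\|e^{-n\Kcal_n}\Omega\|\ge c~.
\]
Hence, the Cayley transforms obey $\tau(X_n)=4\sum_jz_j^2/(1-z_j^2)\le4\prod_j(1-z_j^2)^{-1}\le4c^{-4}$.

{\bf Step 3.} Let $X$ and $X'$ be the limits of $X_n$ and $X_n^{-1}$ from Lemma~\ref{lem:compact}. By Lemma~\ref{lem:EL}, there are $\eta_n\to0$ with
\[
\big|A[X_nw]^{1/2}-B[w]^{1/2}\big|\le\eta_n\|w\|\qquad\forall\,w\in\qq~.
\]
Fix $u\in\dom A$ and $v\in\dom B$, and put $w_n=X_n^{-1}u$. The last inequality shows first that $B[w_n]$ is bounded, and then that $A[u\pm X_nv]-B[w_n\pm v]\to0$. By polarization,
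\[
(Au,X_nv)-(X_n^{-1}u,Bv)\longrightarrow0~.
\]
Thus, $AX=X'B$. By Theorem~\ref{thm:XAX}, (i) holds. This completes the proof of the equivalences.

{\bf Step 4.} It remains to find a weak solution under (C1) alone. Replace $h$ by $h+\epsilon$. This increases neither $g$ nor $\Lambda$, and it replaces $A$ by $A+\epsilon$. Now (C2) is trivial, and (C3) holds by Lemma~\ref{lem:gap}. Step~1 and Lemma~\ref{lem:regularity} give solutions $k_\epsilon$ with $\|k_\epsilon\|_\op<1$ and $\|h^{1/2}k_\epsilon\|_2^2\le4\Lambda$.

Along a sequence $\epsilon\to0$, they converge in the weak operator topology to some $k$ with $\|k\|_\op\le1$ and $\|h^{1/2}k\|_2^2\le4\Lambda$. For each $u$, the vectors $k_\epsilon u$ converge weakly in $\qq$ to $ku$. Tensor products of weakly convergent sequences converge weakly, so $f[k_\epsilon u,k_\epsilon v]\to f[ku,kv]$ by \eqref{eq:fhat}. Hence, $k$ satisfies \eqref{eq:ric}.
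\end{proof}

Lemma~\ref{lem:gap} simplifies the answer for a trapped gas.

\begin{corollary}\label{cor:trap}
Suppose that zero is not in the essential spectrum of $h$. Then $\Ecal$ has a minimizer if and only if {\rm(C1)} and {\rm(C2)} hold. It has a unique minimizer if and only if $\Lambda<\infty$ and $|f[e]|<h[e]$ for every nonzero $e\in\qq$.
\end{corollary}

Under the hypotheses of \cite[Theorem~1]{GMS}, we have $h\ge c$ and $\Lambda\le\|f\|_{\rm HS}^2/(2c)$. That theorem's existence statement is therefore a special case of Corollary~\ref{cor:trap}.

\section{On the form of the conditions: Examples}\label{sec:examples}

In this section, we show that the three hypotheses of~\cite{NNS} are not necessary for a ground state, and that (C3) cannot be replaced by a norm condition on $f$.

\subsection{Singular pairing and zero modes}

Let $h\chi_n=n\chi_n$ for an orthonormal basis $\{\chi_n\}_{n\ge1}$. Let $f[\chi_1,\chi_n]=f[\chi_n,\chi_1]=\frac12n^{-1/2}$ for $n\ge2$, with all other entries zero. Then $g^2=\frac14\sum_{n\ge2}n^{-2}<1$, and $\Lambda=\frac14$ by \eqref{eq:Lambda-sum}. There is a unique minimizer by Corollary~\ref{cor:trap}, although neither $f$ nor $h^{-1/2}f$ is bounded.

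Next, take $\hh=\mathbb C^2$ and $h=\diag(\lambda_1,\lambda_2)>0$, and let $f$ be off-diagonal with entries $\sqrt{\lambda_1\lambda_2}$. Then $g=1$ and $A[u]=|\sqrt{\lambda_1}\,u_1+\sqrt{\lambda_2}\,\overline{u_2}|^2$. On $\ker A$ we have $\im\langle u,v\rangle=(1-\lambda_1/\lambda_2)\im(\overline{u_1}v_1)$. Hence, there are infinitely many minimizers if $\lambda_1\ne\lambda_2$, and none if $\lambda_1=\lambda_2$.

\subsection{Existence is not monotone in the coupling}

Let $\hh=\bigoplus_{n\ge1}\mathbb C^3$ and $D_n=2^{-n}\diag(1,2^{-n},4^{-n})$. Define
\[
h=\bigoplus_nD_n^2~,\qquad f_\theta=\bigoplus_nD_nG_\theta D_n~,\qquad
G_\theta=\frac14\begin{pmatrix}0&1&1\\1&0&1\\1&1&4\theta\end{pmatrix}~.
\]
Both $h$ and $f_\theta$ are trace class. The first-order approximation to $k$ is $-L^{-1}f_\theta$.

\begin{proposition}\label{prop:example}
Let $0<t\le1$ and $\theta\in\{0,-\frac1{30}\}$. The pair $(h,tf_\theta)$ satisfies {\rm(C1)} and {\rm(C2)}.
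\begin{itemize}
\item[\rm(i)] For $\theta=0$, the kernel $L^{-1}f_\theta$ is square integrable, but there is no minimizer for any $t$.
\item[\rm(ii)] For $\theta=-\frac1{30}$, neither $L^{-1}f_\theta$ nor $h^{-1/2}f_\theta h^{-1/2}$ is Hilbert--Schmidt. A minimizer exists for $t=1$, and for no $t\in(0,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $g\le\|G_\theta\|_\op<1$, so $A$ is injective. Lemma~\ref{lem:bessel} gives $\Lambda<\infty$, since $h$ is trace class. The $n$-th block of $L^{-1}f_\theta$ is $\diag(0,0,\theta/2)+O(2^{-n})$, and that of $h^{-1/2}f_\theta h^{-1/2}$ is $G_\theta$. It remains to decide (C3).

For real positive definite matrices $M$ and $M'$, let $d(M,M')=\|Y\|_2$, where $MY+YM'=M-M'$. Expansion in the two eigenbases gives
\[
d(M,M')^2=2\int_0^\infty\big\|Me^{-sM}-M'e^{-sM'}\big\|_2^2\;s\,\dv s~,
\]
because $2\int_0^\infty(ae^{-sa}-be^{-sb})^2s\,\dv s=(a-b)^2/(a+b)^2$. Thus, $d$ is symmetric and obeys the triangle inequality.

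Put $M_n^\pm=D_n(1\pm tG_\theta)D_n$. On the real vectors of the $n$-th block, $A=M_n^+$ and $B=M_n^-$. On the imaginary vectors the two are exchanged. So (C3) is equivalent to $\sum_nd(M_n^+,M_n^-)^2<\infty$.

Gaussian elimination gives $1\pm tG_\theta=T_\pm\Delta_\pm T_\pm^T$, with $T_\pm$ unit lower triangular and
\[
\Delta_\pm=\diag\Big(1,\ 1-\frac{t^2}{16},\ p_\pm\Big)~,\qquad p_\pm=1\pm t\theta-\frac{t^2}{8\pm2t}~.
\]
Hence, $M_n^\pm=T(D_n^2\Delta_\pm)T^T$, where $T=D_nT_\pm D_n^{-1}=1+O(2^{-n})$. Lemma~\ref{lem:sylv}, applied to $M_n^\pm(T^T)^{-1}=T(D_n^2\Delta_\pm)$, gives $d(M_n^\pm,D_n^2\Delta_\pm)=O(2^{-n})$. By the triangle inequality,
\[
d(M_n^+,M_n^-)=\frac{|p_+-p_-|}{p_++p_-}+O(2^{-n})~.
\]
Therefore, (C3) holds if and only if
\[
0=p_+-p_-=2t\theta+\frac{t^3}{16-t^2}~.
\]
This never happens for $\theta=0$. For $\theta=-\frac1{30}$ it happens only at $t=1$.
\end{proof}

For fixed $h$, the set of $f$ that admit a minimizer is thus not closed under multiplication by numbers in $(0,1)$. Consequently, no condition that asks for finiteness or smallness of norms of $f$ can be both necessary and sufficient.

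\section{Conclusion}\label{sec:conclusion}

Three conditions govern the variational problem for the pair-excitation kernel. Condition (C1) is equivalent to stability, and it already yields a contractive solution of the Riccati equation. Conditions (C2) and (C3) decide whether there is a solution that defines a vector in Fock space.

Some questions remain open. Our proof of Lemma~\ref{lem:apriori} uses the Hilbert space structure of $\HS$, and we do not know the corresponding criterion for other Schatten classes. It would also be useful to express (C3) through the interaction potential when $h$ is a Schr\"odinger operator without a trap. Finally, one may ask whether the bound of Lemma~\ref{lem:apriori} can be used for the coupled system of~\cite{Sor}, in which $h$ and $f$ depend on $k$.

\end{document}
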